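\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\Uqp}{U_{q,p}(\widehat{sl_N})}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{\bf Wakimoto realization and triality of\\ the elliptic algebra $\Uqp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a free field realization of $\Uqp$, at arbitrary level, in which the Drinfeld currents $E_i,F_i$ and the screening currents $S_i$ play symmetric roles. Each is a sum of $N$ vertex operators along a line of the lattice $(\Z/N\Z)^2$. After a change by total differences, any two of the three families generate an elliptic algebra, and the third family screens it. One Fock space therefore carries three elliptic algebras, whose levels add up to $-2N$. Each of them extends by an affine node, and all highest weights occur.
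\end{abstract}

\section{Introduction}

The elliptic algebra $U_{q,p}(\widehat{sl_2})$ was introduced by H.~Konno \cite{Konno}. M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi \cite{JKOS} obtained $U_{q,p}(\widehat{\mathfrak g})$ by dressing the Drinfeld currents of $U_q(\widehat{\mathfrak g})$. T.~Kojima \cite{Kojima} and, independently, W.~Chang and X.~Ding \cite{CD} dressed the $q$-Wakimoto realization of \cite{AOS} and so realized $\Uqp$ at level $k\neq0,-N$ by $N^2-1$ bosons. In that realization $E_i$, $F_i$ and $S_i$ are sums of $2i$, $2N-2$ and $2N-2i$ vertex operators. Although the three families look different, Kojima observed that they obey exchange relations of the same shape, with parameters $r-k$, $r$ and $k+N$.

Two later developments are close to this paper. K.~Miki's evaluation map \cite{Miki} extends Wakimoto modules to the quantum toroidal algebra, as studied by B.~Feigin, M.~Jimbo and E.~Mukhin \cite{FJM1}. For $N=2$ the same three authors \cite{FJM2} found a triality. Three quantum toroidal $gl_2$ algebras, with levels adding up to $-4$, act on one Fock space, and their dressed currents are the three families of screening currents. They point out that three such families are expected in higher rank. To our knowledge no such realization has been given for $N\geq3$.

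Here we construct one for every $N$. It has the following properties.
\begin{itemize}
\item It realizes $\Uqp$ by $N^2-1$ bosons at every level, with $N$ terms in each current. One more boson gives the affine node, by the same formula (Theorem \ref{thm:main}).
\item It has screening currents, which screen the affine node as well (Theorem \ref{thm:scr}).
\item The three families can be permuted. In particular the screening currents are themselves Drinfeld currents of elliptic algebras of levels $r-k-N$ and $-r-N$ on the same space (Theorem \ref{thm:tri}).
\item It contains highest weight modules of all weights (Theorem \ref{thm:hw}).
\end{itemize}
All relations are proved directly, without using \cite{AOS} or the evaluation map. In \cite{FJM2} the triality is applied to integrals of motion. We do not treat that application.

We borrow several ideas. The oscillator part of our vertex operators is a $\Z_N\times\Z_N$ orbifold version of the D2-brane operators of T.~Kimura and G.~Noshita \cite{KN}, and the cancellation in Lemma \ref{lem:cross} is the one behind their commuting screening charges. Vertex operators attached to cluster quivers appear in the theory of chiral cluster seeds, see \cite{BBF}. Our zero modes are sums in a quantum torus, as in Feigin's homomorphism \cite{IM} and the cluster realizations of quantum groups \cite{SS,GS}.

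Section 2 introduces the bosons, and section 3 recalls the elliptic algebra. Section 4 contains the realization, the screening currents and the triality. Appendix A constructs highest weight vectors. Appendix B derives the normal ordering formulae used in section 4.

\section{Bosons}

Fix $N\geq2$ and $q=e^\hbar$ with $0<|q|<1$. We write $q^s=e^{\hbar s}$, $[s]=(q^s-q^{-s})/(q-q^{-1})$, $z=q^{2u}$ and $\delta(z)=\sum_{n\in\Z}z^n$. Fix complex numbers
\[
\kappa_1+\kappa_2+\kappa_3=N,\qquad p_a=q^{2\kappa_a}.
\]
Call the direction $a$ \emph{admissible} if $p_a$ is not a root of unity. The objects $s^a_n,\omega_a,V_a$ below are introduced only for admissible $a$. Unless stated otherwise, $(a,b,c)$ is a permutation of $(1,2,3)$.

Let $G\simeq(\Z/N\Z)^2$ be the abelian group with generators $g_1,g_2,g_3$ and relations $Ng_a=0$, $g_1+g_2+g_3=0$. A coset of $\Z g_a$ is called an \emph{$a$-line}. Put $\widehat G=G\times\C$. For $x=(v,u)$ write $\bar x=v$, and identify $s\in\C$ with $(0,s)$. The elements $\ep_a=(g_a,\kappa_a/N)$ and $\eta_a=\ep_a-\frac12$ satisfy
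\begin{equation}
N\ep_a=\kappa_a,\qquad \ep_1+\ep_2+\ep_3=1,\qquad \eta_b+\eta_c=-\ep_a .
\end{equation}
For $n\in\Z$ put $\chi_n(v,u)=\delta_{v,0}\,q^{2nu}$.

\paragraph{Oscillators.}
Take $N^2$ bosons $\varphi_{v,n}$ $(v\in G,\ n\neq0)$ and write $\varphi_n(v,u)=\varphi_{v,n}q^{-2nu}$. With $d=y-x$ and $c_n=(q^n-q^{-n})/n$, their commutators are
\begin{equation}\label{boson}
[\varphi_n(x),\varphi_m(y)]=\delta_{n+m,0}\,c_n\Big((q^n-q^{-n})\chi_n(d)+\sum_{a=1}^3\big(\chi_n(d+\eta_a)-\chi_n(d-\eta_a)\big)\Big).
\end{equation}
This is antisymmetric because $\chi_{-n}(-d)=\chi_n(d)$. The Fock space $\mathcal F$ is the polynomial ring in the $\varphi_{v,-n}$ $(n>0)$, with vacuum $|0\rangle$. Define
\begin{equation}\label{sdef}
s^a_n(x)=\frac1{1-p_a^{-n}}\sum_{j=0}^{N-1}\varphi_n(x+j\ep_a),\qquad\text{so that}\quad s^a_n(x)-s^a_n(x+\ep_a)=\varphi_n(x).
\end{equation}

\paragraph{Zero modes.}
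Let $\Lambda$ be the vector space spanned by symbols $\omega_a(x)$ and $\xi_v$, subject to
\begin{equation}\label{zrel}
\omega_a(x)-\omega_a(x+\ep_a)=\xi_{\bar x},\qquad
\omega_a(x+s)=\omega_a(x)-\frac{2\hbar s}{\kappa_a}P^a(x)\quad(s\in\C),
\end{equation}
where $P^a(x)=\frac1{2\hbar}\sum_{j=1}^N\xi_{\bar x+jg_a}$. The $\xi_v$, together with one $\omega_a(x)$ for each $a$-line, form a basis.

For $d=s+j\ep_a$ with $s\in\C$ and $j\in\Z$, put
\begin{equation}\label{sigma}
\sigma_a(d)=\frac s{\kappa_a}+\Big\lceil\frac jN\Big\rceil-\frac12,\qquad
\theta^a_n(d)=\frac{q^{2ns}\,p_a^{\,n\lceil j/N\rceil}}{1-p_a^n}.
\end{equation}
These do not depend on the choice of $(s,j)$. Both functions are set to zero when $\bar d\notin\Z g_a$. They satisfy
\begin{equation}\label{diff}
\sigma_a(d+\ep_a)-\sigma_a(d)=\chi_0(d),\quad \sigma_a(-d)=-\sigma_a(d+\ep_a),\quad
\theta^a_n(d)-\theta^a_n(d+\ep_a)=\chi_n(d).
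\end{equation}
Define $[\omega_a(x),\omega_{a'}(y)]=2\hbar\,\beta_{aa'}(y-x)$ by
\begin{equation}\label{beta}
\begin{split}
\beta_{ab}(d)&=\chi_0(d+\eta_a)-\chi_0(d-\eta_b),\\
\beta_{aa}(d)&=\sigma_a(d-\eta_b)+\sigma_a(d-\eta_c)-\sigma_a(d)-\sigma_a(d+\ep_a).
\end{split}
\end{equation}
This is a well-defined skew form on $\Lambda$. Skew-symmetry follows from (\ref{diff}). For every $a'$ we have
\[
\beta_{aa'}(d)-\beta_{aa'}(d+\ep_{a'})=\chi_0(d)+\chi_0(d+\ep_a)-\chi_0(d-\ep_b)-\chi_0(d-\ep_c).
\]
The right side depends only on $a$ and $\bar d$, so the first relation in (\ref{zrel}) is respected. The second is then respected for $s=\kappa_a$, and hence for all $s$, since each $\beta_{aa'}(d+s)$ is affine in $s$.

Let $1_a(d)$ be $1$ if $\bar d\in\Z g_a$ and $0$ otherwise. From (\ref{zrel}) and (\ref{beta}),
\begin{equation}\label{Pcomm}
[P^a(x),\omega_b(y)]=0,\qquad [P^a(x),\omega_a(y)]=1_a(d-\eta_b)+1_a(d-\eta_c)-2\cdot1_a(d).
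\end{equation}
In particular all the $P$'s commute. The zero mode algebra $\mathcal A$ has basis $e^\omega$ $(\omega\in\Lambda)$ and product $e^\omega e^{\omega'}=e^{[\omega,\omega']/2}e^{\omega+\omega'}$. Our operators act on $\mathcal F\otimes M$, where $M$ is any $\mathcal A$-module.

\begin{df}
The vertex operator in direction $a$ is
\[
V_a(x)=e^{\omega_a(x)}\exp\Big(\sum_{n<0}s^a_n(x)\Big)\exp\Big(\sum_{n>0}s^a_n(x)\Big).
\]
The normal ordered product of several $V$'s is given by the same formula, with the $\omega$'s added and the $s_n$'s added.
\end{df}

By (\ref{zrel}) and (\ref{Pcomm}),
\begin{equation}\label{strip}
V_a(x+u)=V^\circ_a(x;z)\,z^{-(P^a(x)-1)/\kappa_a}.
\end{equation}
Here $V_a^\circ(x;z)$ has the zero mode of $V_a(x)$ and the oscillators of $V_a(x+u)$, so it is a series in integer powers of $z$. In identities with delta functions, the non-integer powers are kept on the right as a common factor.

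\section{The elliptic algebra $\Uqp$}

We recall the relations as identities of formal series. Let $r^*=r-k$, and assume that $p=q^{2r}$ and $p^*=q^{2r^*}$ are not roots of unity. Let $(A_{ij})$ be the Cartan matrix of $sl_N$. Put
\[
\rho_A(z;p)=\exp\Big(\sum_{n>0}\frac{(q^{An}-q^{-An})\,p^n}{n(1-p^n)}z^n\Big),
\]
which equals $(pq^{-A}z;p)_\infty/(pq^Az;p)_\infty$ if $|p|<1$. Braces around a product $e_{i_1}(z_1)\cdots e_{i_m}(z_m)$ mean division by $\prod_{s<t}\rho_{A_{i_si_t}}(z_t/z_s;p^*)$. For a product of $f$'s they mean division by $\prod_{s<t}\rho_{-A_{i_si_t}}(z_t/z_s;p)$.

\begin{df}\label{df:alg}
The algebra $\Uqp$ at level $k$ is generated by the currents $e_i(z),f_i(z)$, the bosons $\lambda_{i,n}$ $(n\neq0)$, and exponentials of $P_i,h_i,\Omega_i$, where $1\leq i\leq N-1$. With $A=A_{ij}$, the relations are
\begin{gather}
[P_i,e_j]=-Ae_j,\quad[h_i,e_j]=Ae_j,\quad[h_i,f_j]=-Af_j,\quad[P_i,\Omega_j]=-A,\label{R1}\\
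[\lambda_{i,n},\lambda_{j,m}]=-\delta_{n+m,0}\frac{[An][kn]}{n[rn][r^*n]},\label{R2}\\
[\lambda_{i,n},e_j(z)]=-\frac{[An]}{n[r^*n]}z^ne_j(z),\qquad[\lambda_{i,n},f_j(z)]=\frac{[An]}{n[rn]}z^nf_j(z),\label{R3}\\
[e_i(z_1),f_j(z_2)]=\frac{\delta_{ij}}{q-q^{-1}}\Big(\delta\big(q^{-k}\tfrac{z_1}{z_2}\big)\psi_i^+(q^{-\frac k2}z_1)-\delta\big(q^k\tfrac{z_1}{z_2}\big)\psi^-_i(q^{-\frac k2}z_2)\Big),\label{R4}\\
(z_1-q^Az_2)\{e_i(z_1)e_j(z_2)\}=(q^Az_1-z_2)\{e_j(z_2)e_i(z_1)\},\label{R5}
\end{gather}
together with $[e_i(z_1),e_j(z_2)]=0$ for $A=0$ and, for $A=-1$,
\begin{equation}\label{R6}
\begin{split}
&\{e_i(z_1)e_i(z_2)e_j(w)\}-[2]\{e_i(z_1)e_j(w)e_i(z_2)\}+\{e_j(w)e_i(z_1)e_i(z_2)\}\\
&\qquad+(z_1\leftrightarrow z_2)=0.
\end{split}
\end{equation}
The $f$'s obey the last three relations with $q$ replaced by $q^{-1}$. Commutators with $P_i,h_i,\Omega_i$ not listed in (\ref{R1}) vanish, and
\[
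\psi_i^\pm(z)=e^{\Omega_i}q^{\pm h_i}\,\no{\exp\Big(\sum_{n\neq0}\lambda_{i,n}\big(q^{\pm(r-k/2)}z\big)^{-n}\Big)}.
\]
\end{df}

These are the relations of \cite[Definition 2.1]{FKO}, with numerical $p$ and without the grading operator. The generators there are $\alpha_{i,n}=-[rn]\lambda_{i,n}$ and $K_i^\mp=e^{\Omega_i}q^{\pm h_i}$, and the labels of $\psi^\pm$ are interchanged. The total currents are
\begin{equation}\label{total}
\begin{split}
E_i(u)&=e_i(z)z^{-\frac{P_i-1}{r^*}},\qquad F_i(u)=f_i(z)z^{\frac{P_i+h_i-1}r},\\
H^\pm_i(u)&=\psi^\pm_i(z)q^{\mp h_i}\big(q^{\pm(r-k/2)}z\big)^{\frac{P_i+h_i-1}r-\frac{P_i-1}{r^*}}.
\end{split}
\end{equation}
For $|p|,|p^*|<1$ they satisfy the theta function relations of \cite[section 4]{Kojima}, where $E_i,F_i$ carry an extra factor $z^{-1}$. We allow other values of $|p|,|p^*|$ because the three algebras below cannot all lie in that region.

\begin{df}
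A family of generators indexed by $i\in\Z$ is \emph{toroidal} if every $N-1$ consecutive indices satisfy Definition \ref{df:alg}, and
\begin{equation}\label{per}
X_{i+N}(u)=X_i\big(u+k+\tfrac N2\big)\qquad(X=E,F,H^\pm).
\end{equation}
\end{df}

For $N\geq3$ any two residues modulo $N$ have representatives among $N-1$ consecutive integers. So a toroidal family satisfies a full set of Drinfeld relations for the affine Dynkin diagram. Rescaling the argument of $X_i$ makes the index periodic and introduces a toroidal parameter whose $N$-th power is $q^{2k+N}$. This is the constraint of the evaluation map \cite{Miki,FJM1}. For elliptic toroidal algebras in general see \cite{KO}.

\section{Free field realization of $\Uqp$}

\subsection{Drinfeld current}

All our currents are given by one formula.

\begin{df}
For a permutation $(a,b,c)$ and $i\in\Z$, put
\begin{equation}\label{J}
J^{ab}_i(u)=\frac1{q-q^{-1}}\sum_{j=1}^NV_a\big(x^{ab}_{i,j}(u)\big),\qquad
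x^{ab}_{i,j}(u)=u-\frac{\kappa_a}2+i\eta_c+j\ep_a .
\end{equation}
\end{df}

\begin{thm}\label{thm:main}
Let $a$ and $b$ be admissible. Put $r^*=\kappa_a$, $r=-\kappa_b$ and $k=\kappa_c-N$. Then the operators
\begin{gather*}
E_i(u)=J^{ab}_i(u),\qquad F_i(u)=-J^{ba}_i(u),\qquad P_i=P^a(i\eta_c),\qquad P_i+h_i=P^b(i\eta_c),\\
\lambda_{i,n}=s^a_n(i\eta_c)+s^b_n(i\eta_c+\ep_b),\qquad\Omega_i=\omega_a(i\eta_c)+\omega_b(i\eta_c+\ep_b)
\end{gather*}
form a toroidal family of level $k$. In particular those with $1\leq i\leq N-1$ realize $\Uqp$. Their oscillators are the $N^2-1$ bosons $\varphi_{v,n}$ with $v\neq0$.
\end{thm}

Any pair $(k,r)$ allowed in section 3, including $k=0$ and $k=-N$, is obtained from
\begin{equation}\label{kappa}
(\kappa_1,\kappa_2,\kappa_3)=(r-k,\,-r,\,k+N).
\end{equation}

\medskip\noindent{\bf Example.}
Take $g_1=(1,0)$, $g_2=(0,1)$ and $(a,b)=(1,2)$. Then $E_i$ is built on the row $(*,-i)$ of an $N\times N$ array of bosons, and $F_i$ on the column $(-i,*)$. Both sums are cut open on the main diagonal. A row and a column contribute to $[E_i,F_j]$ only if they meet on the cut. The screening currents will be built on the other diagonals.

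\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{strip}), $e_i(z)$ and $f_i(z)$ are obtained from $E_i$ and $F_i$ by replacing $V$ with $V^\circ$. By (\ref{sdef}) and (\ref{zrel}), $\lambda_{i,n}$ and $\Omega_i$ are symmetric in $a$ and $b$. So every formula for direction $a$ has a counterpart for $b$. Until the last step, $i$ and $j$ range over $N-1$ consecutive integers, and $A=A_{ij}$.

\smallskip\noindent\emph{Relations (\ref{R1})--(\ref{R3}).}
The commutators with $P_i$ and $h_i$ follow from (\ref{Pcomm}). Lemma \ref{lem:cartan} gives (\ref{R3}), and shows that $\Omega_i$ commutes with $e_j$ and $f_j$. Apply the same lemma at the points $j\eta_c=x^{ab}_{j,N}(-\kappa_a/2)$ and $j\eta_c+\ep_b=x^{ba}_{j,1}(\kappa_b/2)$. This gives $[\Omega_i,\Omega_j]=0$ and
\[
[\lambda_{i,n},\lambda_{j,-n}]=-\frac{[An]}n\Big(\frac{q^{-n\kappa_a}}{[\kappa_an]}+\frac{q^{n\kappa_b}}{[\kappa_bn]}\Big)=-\frac{[An][(\kappa_a+\kappa_b)n]}{n[\kappa_an][\kappa_bn]}.
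\]
Since $\kappa_a+\kappa_b=-k$, this is (\ref{R2}).

\smallskip\noindent\emph{Relation (\ref{R4}).}
Let $C_{m,l}=C_{ab}(x+m\ep_a,y+l\ep_b)$, in the notation of Lemma \ref{lem:cross}. Summing that lemma, the interior terms cancel and we get
\begin{equation}\label{master}
\begin{split}
&\frac1{q-q^{-1}}\Big[\sum_{m=1}^NV_a(x+m\ep_a),\ \sum_{l=1}^NV_b(y+l\ep_b)\Big]\\
&\qquad=\sum_{l=1}^N(C_{0,l}-C_{N,l})+\sum_{m=1}^N(C_{m,N}-C_{m,0}).
\end{split}
\end{equation}
The first sum on the right vanishes unless $\bar x$ lies on the $b$-line through $\bar y$. The second vanishes unless $\bar y$ lies on the $a$-line through $\bar x$.

Take $x=u_1-\kappa_a/2+i\eta_c$ and $y=u_2-\kappa_b/2+j\eta_c$. Both sums vanish for $i\neq j$. For $i=j$ only $l=N$ and $m=N$ contribute, so
\[
[E_i(u_1),F_i(u_2)]=\frac{C_{N,0}-C_{0,N}}{q-q^{-1}}.
\]
Now remove the non-integer powers. The term $C_{N,0}$ contains $\delta(q^{-k}z_1/z_2)$. Its zero mode is the exponential of
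\[
\omega_a(i\eta_c+\kappa_a/2)+\omega_b(i\eta_c+\ep_b-\kappa_b/2)=\Omega_i+\hbar h_i,
\]
and its oscillators are $\lambda_{i,n}(q^{r-k}z_1)^{-n}$. The term $C_{0,N}$ contains $\delta(q^kz_1/z_2)$, with zero mode $e^{\Omega_i-\hbar h_i}$ and oscillators $\lambda_{i,n}(q^{-r}z_2)^{-n}$. This is (\ref{R4}).

\smallskip\noindent\emph{Relation (\ref{R5}).}
We use the labels $\alpha=(i,l)$, the order $\prec$, and the polynomials $n_{\alpha\alpha'}$ of Lemma \ref{lem:same}. By that lemma, $(z_1-q^Az_2)\{e_i(z_1)e_j(z_2)\}$ is a constant multiple of
\[
\sum_{\alpha,\alpha'}n_{\alpha\alpha'}(z_1,z_2)\,\no{V_\alpha(z_1)V_{\alpha'}(z_2)}.
\]
Since $n_{\alpha'\alpha}(z_2,z_1)=-n_{\alpha\alpha'}(z_1,z_2)$, we get (\ref{R5}). For $A=0$ the contraction is $1$, so the currents commute.

\smallskip\noindent\emph{Relation (\ref{R6}).}
Let $A=-1$. Let $\alpha_1,\alpha_2$ run over the labels of $e_i$, and $\gamma$ over those of $e_j$. Put
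\[
\mathcal N=\sum n_{\alpha_1\alpha_2}(z_1,z_2)\,n_{\alpha_1\gamma}(z_1,w)\,n_{\alpha_2\gamma}(z_2,w)\,\no{V_{\alpha_1}(z_1)V_{\alpha_2}(z_2)V_\gamma(w)}.
\]
This is antisymmetric in $z_1,z_2$, and its matrix elements in $\mathcal F$ are Laurent polynomials. By Lemma \ref{lem:same}, the left side of (\ref{R6}) is a constant multiple of $\mathcal N\cdot(D(z_1,z_2)-D(z_2,z_1))$, with $D$ as in Lemma \ref{lem:wheel}.

Every term of $\mathcal N$ vanishes at $(z_1,z_2)=(qw,q^{-1}w)$. Indeed, $n_{\alpha_1\gamma}$ vanishes there if $\alpha_1\succ\gamma$, and $n_{\alpha_2\gamma}$ vanishes if $\alpha_2\prec\gamma$. Otherwise $\alpha_1\prec\gamma\prec\alpha_2$, and $n_{\alpha_1\alpha_2}=q^{-1}z_1-qz_2$ vanishes. By antisymmetry $\mathcal N$ also vanishes at $(q^{-1}w,qw)$. Lemma \ref{lem:wheel} now gives (\ref{R6}).

For the $f$'s use the second form of Lemma \ref{lem:same} in direction $b$, where $p_b^{-1}=p$. The numerators are the same, and $q$ becomes $q^{-1}$ in the denominators. So both arguments apply again.

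\smallskip\noindent\emph{Periodicity and the number of bosons.}
By (\ref{zrel}) and (\ref{total}),
\[
H_i^\pm(u)=\no{V_a(t)V_b(t+\ep_b)},\qquad t=u\pm\big(\tfrac r2-\tfrac k4\big)+i\eta_c .
\]
Hence (\ref{per}) follows from $N\eta_c=k+N/2$. For $i\not\equiv0$ modulo $N$, neither the $a$-line nor the $b$-line through $ig_c$ contains $0$. So $\varphi_{0,n}$ does not occur.
\end{proof}

\subsection{Screening current}

Suppose now that all three directions are admissible. By a \emph{total difference} in direction $a$ we mean an expression $R(u+\kappa_a)-R(u)$. When $R$ contains only integer powers of $z$, its integral against $dz/z$ is zero.

\begin{df}
In the setting of Theorem \ref{thm:main}, put $S_j(u)=J^{cb}_{-j}(u)$ for $1\leq j\leq N-1$.
\end{df}

\begin{thm}\label{thm:scr}
Let $i\in\Z$ and $1\leq j\leq N-1$. The current $S_j$ commutes with $\lambda_{i,n},\Omega_i,P_i,h_i$, and hence with $H_i^\pm$. For $X=E,F$ we have
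\[
[X_i(u_1),S_j(u_2)]=R^X_{ij}(u_1,u_2+k+N)-R^X_{ij}(u_1,u_2),
\]
where $R^X_{ij}$ is a delta function times one vertex operator, or zero. Moreover $R^E_{ij}=0$ unless $i\equiv0$, and $R^F_{ij}=0$ unless $i\equiv j$, modulo $N$. The $S_j$ satisfy the quadratic and Serre relations of the $E_j$, with $r^*$ replaced by $k+N$.
\end{thm}

\begin{proof}
The points of $S_j$ lie over the $c$-line through $-jg_a$, which is disjoint from $\Z g_c$. So the first claim follows from (\ref{Pcomm}) and (\ref{third}).

Apply (\ref{master}) to the directions $(a,c)$ for $X=E$, and to $(b,c)$ for $X=F$. In both cases $\bar x=ig_c$ and $\bar y=-jg_a$. The first sum vanishes, because $\bar x$ is not on the $c$-line through $\bar y$. In the second sum at most one $m$ contributes, and $C_{m,N}$ is $C_{m,0}$ with $u_2$ shifted by $\kappa_c=k+N$. The point $\bar y=jg_b+jg_c$ lies on the $a$-line through $\bar x$ only if $i\equiv0$. It lies on the $b$-line through $\bar x$ only if $i\equiv j$.

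The last claim is Theorem \ref{thm:main} for the pair $(c,b)$ and the indices $-1,\dots,-(N-1)$.
\end{proof}

\subsection{Triality}

\begin{thm}\label{thm:tri}
Let all three directions be admissible.
\begin{enumerate}
\item For $0\leq i\leq N-1$, $J^{ac}_{-i}(u)-J^{ab}_i(u)$ is a total difference in direction $a$. Thus each direction carries one family of currents, up to total differences and relabelling.
\item With the parameters (\ref{kappa}), the space $\mathcal F\otimes M$ carries three toroidal families:
\[
\begin{array}{c|c|c|c}
(E_i,F_i)&\text{level}&(r^*,r)&\text{screening direction}\\\hline
(J^{12}_i,-J^{21}_i)&k&(r-k,\ r)&3\\
(J^{32}_i,-J^{23}_i)&r-k-N&(k+N,\ r)&1\\
(J^{13}_i,-J^{31}_i)&-r-N&(r-k,\ -k-N)&2
\end{array}
\]
The levels add up to $-2N$. Up to total differences, the screening currents of each algebra are Drinfeld currents of the other two.
\item Any two currents $J$ in different directions, including those of the affine node, commute up to a total difference in the first variable plus a total difference in the second.
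\end{enumerate}
\end{thm}

\begin{proof}
Since $-\eta_b=\eta_c+\ep_a$, we have $x^{ac}_{-i,j}(u)=x^{ab}_{i,i+j}(u)$. Therefore
\[
(q-q^{-1})\big(J^{ac}_{-i}(u)-J^{ab}_i(u)\big)=\sum_{j=1}^i\Big(V_a\big(x^{ab}_{i,j}(u+\kappa_a)\big)-V_a\big(x^{ab}_{i,j}(u)\big)\Big),
\]
which proves (1). The bosons of section 2 do not depend on an ordering of the directions. So Theorems \ref{thm:main} and \ref{thm:scr} apply to all three pairs on the same space, and with (1) this gives (2). Statement (3) is (\ref{master}).
\end{proof}

\subsection{Highest weight vector}

The last theorem shows that the symmetry costs no highest weights. Write $e_i(z)=\sum_n e_{i,n}z^{-n}$, and similarly for $f_i$.

\begin{thm}\label{thm:hw}
In the setting of Theorem \ref{thm:main}, let $\mu,\nu\in\C^{N-1}$ be arbitrary. There are an $\mathcal A$-module $M$ and a nonzero $m\in M$ with the following property. For $1\leq i\leq N-1$, the vector $|0\rangle\otimes m$ has $P_i$-weight $\mu_i$ and $h_i$-weight $\nu_i$, and it is annihilated by $e_{i,n}$ $(n\geq0)$ and by $f_{i,n},\lambda_{i,n}$ $(n>0)$.
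\end{thm}

The proof is in appendix A.

\appendix

\section{Construction of highest weight vectors}

All positive modes annihilate $|0\rangle\otimes M$. So we only need a weight vector killed by the $e_{i,0}$.

\paragraph{Reduction to a quantum torus.}
For $\alpha=(i,j)$ with $1\leq i\leq N-1$ and $1\leq j\leq N$, let $Z_\alpha=\exp\omega_a(x^{ab}_{i,j}(0))$. On $|0\rangle\otimes M$ the mode $e_{i,0}$ acts as a multiple of $Z_i=\sum_jZ_{(i,j)}$. By Lemma \ref{lem:same},
\begin{equation}\label{torus}
Z_\alpha Z_{\alpha'}=q^{A_{ii'}}Z_{\alpha'}Z_\alpha\qquad\text{for }\alpha=(i,j)\succ\alpha'=(i',j').
\end{equation}

The exponents of the $Z_\alpha$, the $P_i$ and the $P_i+h_i$ are linearly independent in $\Lambda$. Indeed, for fixed $i$, the $N$ exponents and $P_i$ span the same space as one $\omega_a$ and the $N$ elements $\xi_v$ on the $a$-line through $ig_c$. The element $P_i+h_i$ contains one $\xi_v$ with $v\in\Z g_a$, and this $v$ is different for each $i$.

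Let $\mathcal T$ be the quantum torus generated by the $Z_\alpha^{\pm1}$. Grade it by the root lattice, giving $Z_{(i,j)}$ the degree of the $i$-th simple root. Write $|x|$ for the degree and $(\,,)$ for the Cartan form. We shall prove that
\begin{equation}\label{claim}
1\neq0\quad\text{in}\quad M_0=\mathcal T\Big/\sum_i\mathcal TZ_i .
\end{equation}
This implies the theorem. On $x\in M_0$ of degree $|x|$, let $P_i$ act by $\mu_i-(|Z_i|,|x|)$ and $P_i+h_i$ by $\mu_i+\nu_i$. The algebra $\mathcal A$ is free over the subalgebra generated by $\mathcal T$ and the exponentials of the $P_i,h_i$. So $M_0$ embeds in the induced $\mathcal A$-module $M$, and we take $m=1$.

\paragraph{Two embeddings.}
Let $\mathcal T_1$ and $\mathcal T_2$ be generated by the $Z_{(i,j)}^{\pm1}$ with $j\leq i$ and with $j>i$, respectively. Among non-commuting generators, those of $\mathcal T_1$ precede those of $\mathcal T_2$ in the order $\prec$. Hence $\mathcal T\simeq\mathcal T_1\otimes\mathcal T_2$ as a vector space, and $x_2x_1=q^{(|x_1|,|x_2|)}x_1x_2$ for homogeneous $x_s\in\mathcal T_s$.

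Let $U$ be the positive part of $U_q(sl_N)$, with generators $y_i$. It is a Noetherian domain. It is spanned by ordered monomials in the root vectors
\[
y_{[s,s]}=y_s,\qquad y_{[s,t]}=y_{[s,t-1]}y_t-q^{-1}y_ty_{[s,t-1]}.
\]
Write $Z_i=Z_i^{(1)}+Z_i^{(2)}$ with $Z^{(l)}_i\in\mathcal T_l$. Sums of elements satisfying (\ref{torus}) obey the $q$-Serre relations; this is Feigin's homomorphism \cite{IM}. So $y_i\mapsto Z_i^{(l)}$ defines $\pi_l:U\to\mathcal T_l$.

Both maps are injective. Induction on $t$, using (\ref{torus}), gives
\[
\pi_l(y_{[s,t]})=(1-q^{-2})^{t-s}\sum_{j_s<\dots<j_t}Z_{(s,j_s)}\cdots Z_{(t,j_t)},
\]
where all factors belong to $\mathcal T_l$. For $l=1$ there is a unique term with smallest $\sum j_i$, namely $j_i=i-s+1$. For $l=2$ there is a unique term with largest $\sum j_i$, namely $j_i=N-t+i$.

The exponent vectors of these extremal terms are linearly independent, by triangularity. For $l=1$ the label $(t,t-s+1)$ occurs only for $[s,t']$ with $t'\geq t$. For $l=2$ the label $(s,N-t+s)$ occurs only for $[s',t]$ with $s'\leq s$. So distinct ordered monomials have images with distinct extremal terms, and these images are linearly independent.

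\paragraph{Proof of (\ref{claim}).}
Make $\mathcal T_1$ a right $U$-module by $x\cdot y=x\,\pi_1(y)$. Make $\mathcal T_2$ a left $U$-module by
\[
y_i*x=-q^{-(|y_i|,|x|)}\,x\,\pi_2(y_i).
\]
To see that this is an action, let $y$ be a word in the $y_i$ and let $y'$ be the reversed word. Then $y*x$ equals $x\,\pi_2(y')$ times a nonzero constant that depends only on $|y|$ and $|x|$. The Serre relations are invariant under reversal, so they are respected. The same formula shows that $y*1\neq0$ for all nonzero $y\in U$.

For homogeneous $x_l\in\mathcal T_l$ we have
\[
x_1x_2Z_i=q^{(|y_i|,|x_2|)}\big((x_1\cdot y_i)\,x_2-x_1\,(y_i*x_2)\big).
\]
Hence $M_0\simeq\mathcal T_1\otimes_U\mathcal T_2$, with $1$ corresponding to $1\otimes1$. Let $K$ be the skew field of fractions of $U$. In neither module is $1$ a torsion element, so it stays nonzero in $\mathcal T_1\otimes_UK$ and in $K\otimes_U\mathcal T_2$. The tensor product over $K$ of two nonzero vectors is nonzero. This proves (\ref{claim}) and Theorem \ref{thm:hw}. \qed

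\section{Normal ordering}

\begin{lem}\label{lem:comm}
For $n\neq0$ and $d=y-x$,
\begin{align*}
[s^a_n(x),s^b_{-n}(y)]&=c_n\big(\chi_n(d+\eta_a)-\chi_n(d-\eta_b)\big),\\
[s^a_n(x),s^a_{-n}(y)]&=c_n\big(q^n\theta^a_n(d)+q^{-n}\theta^a_n(d+\ep_a)-\theta^a_n(d-\eta_b)-\theta^a_n(d-\eta_c)\big).
\end{align*}
\end{lem}

\begin{proof}
Consider the functions on $\widehat G$ with $f(d+s)=q^{2ns}f(d)$, and let $T_af(d)=f(d+\ep_a)$. Then $T_1T_2T_3=q^{2n}$ and $T_a^N=p_a^n$, so $1-T_a^{\pm1}$ is invertible for admissible $a$. The right side of (\ref{boson}), for $m=-n$, is
\[
f_0=-c_nq^{-n}(1-T_1)(1-T_2)(1-T_3)\chi_n .
\]
By (\ref{sdef}), $[s^a_n(x),s^{a'}_{-n}(y)]$ is the unique solution $f$ of $(1-T_a^{-1})(1-T_{a'})f=f_0$. The two stated expressions are $c_nq^{-n}T_a(1-T_c)\chi_n$ and $c_nq^{-n}T_a(1-T_b)(1-T_c)\theta^a_n$. They solve this equation because $T_a(1-T_a^{-1})=-(1-T_a)$ and $(1-T_a)\theta^a_n=\chi_n$.
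\end{proof}

By Wick's theorem, $V_a(x)V_{a'}(y)$ is its normal ordered product times
\[
q^{\beta_{aa'}(y-x)}\exp\sum_{n>0}[s^a_n(x),s^{a'}_{-n}(y)].
\]
Longer products acquire one such factor for each pair.

\begin{lem}\label{lem:cross}
Let $x$ and $y$ depend on independent variables, and let $\Delta(d)=\sum_{n\in\Z}\chi_n(d)$. Then
\[
C_{ab}(x,y):=\Delta(y-x)\,\no{V_a(x+\ep_a)V_b(y)}=\Delta(y-x)\,\no{V_a(x)V_b(y+\ep_b)},
\]
and
\[
[V_a(x),V_b(y)]=(q-q^{-1})\big(C_{ab}(x-\ep_a,y)-C_{ab}(x,y-\ep_b)\big).
\]
\end{lem}

\begin{proof}
Both expressions for $C_{ab}$ vanish unless $\bar x=\bar y$. In that case their zero modes agree by (\ref{zrel}). Their oscillators agree on the support of the delta function by (\ref{sdef}).

By Lemma \ref{lem:comm} and (\ref{beta}), the contraction of $V_a(x)V_b(y)$ is
\[
\frac{q-q^{-1}\zeta}{1-\zeta},\ \ \zeta=\chi_1(d+\ep_a),\ \ \text{if }\bar d=-g_a;\qquad
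\frac{q^{-1}-q\zeta}{1-\zeta},\ \ \zeta=\chi_1(d-\ep_b),\ \ \text{if }\bar d=g_b,
\]
and it is $1$ otherwise. The two cases are exclusive, since $g_a+g_b\neq0$. The reverse product has the same rational function as its contraction, expanded in $\zeta^{-1}$. The difference of the expansions is $(q-q^{-1})\delta(\zeta)$ in the first case and $-(q-q^{-1})\delta(\zeta)$ in the second.
\end{proof}

In the next two lemmas $i,i'$ lie among $N-1$ consecutive integers, $A=A_{ii'}$, and $1\leq j,j'\leq N$. For $\alpha=(i,j)$ write $V_\alpha(z)=V_a^\circ(x^{ab}_{i,j}(0);z)$. Order the labels by
\[
(i,j)\prec(i',j')\iff j<j',\ \text{ or }\ j=j'\text{ and }i>i'.
\]
Let $m_{\alpha\alpha'}$ be $A/2$, $0$ or $-A/2$ according as $\alpha\succ\alpha'$, $\alpha=\alpha'$ or $\alpha\prec\alpha'$. Put
\[
n_{\alpha\alpha'}(z_1,z_2)=q^{m_{\alpha\alpha'}}z_1-q^{-m_{\alpha\alpha'}}z_2 .
\]

\begin{lem}\label{lem:same}
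The zero modes of $V_\alpha$ and $V_{\alpha'}$ have exponents with commutator $2\hbar\,m_{\alpha\alpha'}$. The contraction of $V_\alpha(z_1)V_{\alpha'}(z_2)$, expanded in $\zeta=z_2/z_1$, is
\[
\rho_A(\zeta;p_a)\frac{n_{\alpha\alpha'}(z_1,z_2)}{z_1-q^Az_2}=\rho_{-A}(\zeta;p_a^{-1})\frac{n_{\alpha\alpha'}(z_1,z_2)}{z_1-q^{-A}z_2}.
\]
\end{lem}

\begin{proof}
Here $d=u_2-u_1+(i'-i)\eta_c+(j'-j)\ep_a$, with $|i'-i|\leq N-2$ and $|j'-j|\leq N-1$. In $\beta_{aa}$ and in Lemma \ref{lem:comm}, only arguments lying over $\Z g_a$ contribute. These are
\begin{itemize}
\item $d$ and $d+\ep_a$, if $i'=i$;
\item $d-\eta_c=u_2-u_1+(j'-j)\ep_a$, if $i'=i+1$;
\item $d-\eta_b=u_2-u_1+(j'-j+1)\ep_a$, if $i'=i-1$.
\end{itemize}
For $\alpha\neq\alpha'$, the ceiling in (\ref{sigma}) for each of them is $1$ if $\alpha\prec\alpha'$ and $0$ if $\alpha\succ\alpha'$. For $\alpha=\alpha'$ it is $0$ for $d$ and $1$ for $d+\ep_a$. In every case we obtain $\beta_{aa}=m_{\alpha\alpha'}$ at $u_1=u_2=0$, and
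\[
[s^a_n,s^a_{-n}]=\frac{\zeta^n}n\Big(\frac{q^{An}-p_a^nq^{-An}}{1-p_a^n}-q^{-2m_{\alpha\alpha'}n}\Big).
\]
The fraction equals $q^{An}+(q^{An}-q^{-An})p_a^n/(1-p_a^n)$, which gives the first form. It is invariant under $(A,p_a)\to(-A,p_a^{-1})$, which gives the second.
\end{proof}

\begin{lem}\label{lem:cartan}
For $y=x^{ab}_{i',j'}(u)$,
\[
[\lambda_{i,n},s^a_{-n}(y)]=-\frac{[An]}{n[\kappa_an]}z^n,\qquad[\Omega_i,\omega_a(y)]=-\frac{2\hbar Au}{\kappa_a}.
\]
For arbitrary $i\in\Z$ and $y\in\widehat G$,
\begin{equation}\label{third}
[\lambda_{i,n},s^c_{-n}(y)]=0,\qquad[\Omega_i,\omega_c(y)]=0\qquad\text{if }\bar y\notin\Z g_c .
\end{equation}
\end{lem}

\begin{proof}
Let $d=y-i\eta_c$. By Lemma \ref{lem:comm}, the term $s^b_n(i\eta_c+\ep_b)$ of $\lambda_{i,n}$ has commutator $c_n(q^{-n}\chi_n(d)-\chi_n(d+\eta_c))$ with $s^a_{-n}(y)$. Add the term $s^a_n(i\eta_c)$, and use (\ref{diff}) and $d-\eta_b=d+\eta_c+\ep_a$. Treating the zero modes in the same way, we get
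\begin{align*}
[\lambda_{i,n},s^a_{-n}(y)]&=c_n\big((q^n+q^{-n})\theta^a_n(d)-\theta^a_n(d+\eta_c)-\theta^a_n(d-\eta_c)\big),\\
[\Omega_i,\omega_a(y)]&=2\hbar\big(\sigma_a(d+\eta_c)+\sigma_a(d-\eta_c)-2\sigma_a(d)\big).
\end{align*}
The only argument that can contribute is $u-\kappa_a/2+j'\ep_a$. There $\theta^a_n=z^n/(q^{-n\kappa_a}-q^{n\kappa_a})$ and $\sigma_a=u/\kappa_a$. This gives the first two formulae.

For direction $c$, two of the four terms cancel because $d-\ep_b-\eta_c=d+\eta_a$. What remains is
\[
[\lambda_{i,n},s^c_{-n}(y)]=c_n\big(\chi_n(d-\tfrac12)-\chi_n(d-\eta_c)\big),\qquad
[\Omega_i,\omega_c(y)]=2\hbar\big(\chi_0(d)-\chi_0(d-\eta_c)\big).
\]
Both vanish when $\bar y\notin\Z g_c$.
\end{proof}

The last lemma is the known link between Serre relations and wheel conditions \cite{Enriquez}. We include a short proof.

\begin{lem}\label{lem:wheel}
Let $D(z_1,z_2)=D_1+[2]D_2+D_3$, where
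\begin{align*}
D_1^{-1}&=(z_1-q^2z_2)(z_1-q^{-1}w)(z_2-q^{-1}w),&&|z_1|\gg|z_2|\gg|w|,\\
D_2^{-1}&=(z_1-q^2z_2)(z_1-q^{-1}w)(w-q^{-1}z_2),&&|z_1|\gg|w|\gg|z_2|,\\
D_3^{-1}&=(z_1-q^2z_2)(w-q^{-1}z_1)(w-q^{-1}z_2),&&|w|\gg|z_1|\gg|z_2|,
\end{align*}
and each $D_l$ is expanded in the region shown. Then $D(z_1,z_2)-D(z_2,z_1)$ is annihilated by every Laurent polynomial that vanishes at $(z_1,z_2)=(q^{\pm1}w,q^{\mp1}w)$. The same holds with $q$ replaced by $q^{-1}$.
\end{lem}

\begin{proof}
Put $B_\pm=(z_1-q^{\pm1}w)(z_2-q^{\pm1}w)$. We have $B_--B_+=(q-q^{-1})w(z_1+z_2-[2]w)$, and modulo this element $B_-$ is $-(z_1-qw)(z_1-q^{-1}w)$. So $B_+$ and $B_-$ generate the ideal in question. They are symmetric in $z_1,z_2$, so it suffices to show that the series $B_\pm D$ are symmetric.

As a rational function,
\[
D=\frac{(q^{-3}-q^{-1})\,w}{\prod_{l=1,2}(z_l-q^{-1}w)(w-q^{-1}z_l)}.
\]
After multiplication by $B_-$, all three terms coincide with their expansions in the third region. So $B_-D$ is the expansion of a symmetric function in powers of $z_1/w$ and $z_2/w$. After multiplication by $B_+$, all three terms coincide with their expansions in the first region. So $B_+D$ is the expansion of a symmetric function in powers of $w/z_1$ and $w/z_2$. The argument uses only $q^2\neq1$, so it also applies to $q^{-1}$.
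\end{proof}

\end{document}
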